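\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{\bf SDEs with Lebesgue--H\"older drift driven by $\alpha$-stable processes: the exact ranges of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\hrulefill

\noindent{\bf Abstract} We determine, endpoints included, for which exponents an SDE driven by a rotationally invariant $\alpha$-stable process is uniquely solvable for every drift in $L^p([0,T];\cC_b^\beta(\R^d;\R^d))$, where $\alpha\in(0,2]$ and $\beta\in(0,1)$. Uniqueness in law holds if and only if $\alpha+\beta>1$ and $p\ge\alpha/(\alpha+\beta-1)$. For $d=1$ the same condition characterizes pathwise uniqueness. Pathwise uniqueness for $d\ge2$, and Davie's type uniqueness for every $d\ge1$, hold if and only if in addition $\beta\ge1-\alpha/2$. In particular, for $\alpha<2$ and $d\ge2$ we construct a time-independent, divergence-free drift which is H\"older continuous of every order below $1-\alpha/2$ and admits no strong solution from the origin.

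\noindent\hrulefill

\section{Introduction}
Fix $T>0$ and $d\ge1$. We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
X_t=x+\int_0^tb(s,X_s)\,ds+L_t,\qquad t\in[0,T],\quad x\in\R^d,
\end{equation}
in which $L$ is a rotationally invariant $\alpha$-stable process, and the drift $b$ is $\beta$-H\"older continuous in space and $p$-integrable in time.

For Brownian noise ($\alpha=2$), bounded drifts give a unique strong solution by Zvonkin \cite{Zvo} and Veretennikov \cite{Ver}, and Davie \cite{Dav} showed that uniqueness even holds for almost every fixed path of the noise. Flandoli, Gubinelli and Priola \cite{FGP} constructed the flow for H\"older drifts. Galeati and Gerencs\'er \cite{GG} proved well-posedness for $p>2/(1+\beta)$ and ill-posedness for $p<2/(1+\beta)$; see also Wei, Hu and Yuan \cite{WHY}. At $p=2/(1+\beta)$, well-posedness is known under additional Dini or Lorentz conditions; see Wei, Wang, Lv and Duan \cite{WWLD} and the references there.

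For $\alpha<2$ and $d=1$, Tanaka, Tsuchiya and Watanabe \cite{TTW} proved uniqueness for $\beta>1-\alpha$ and gave a counterexample for $\beta<1-\alpha$. At $\beta=1-\alpha$, Zhao \cite{Zhao} obtained uniqueness in law, in any dimension, for time-independent drifts of small H\"older seminorm. In higher dimensions, pathwise uniqueness was proved for $\beta>1-\alpha/2$ by Priola \cite{Pri12} when $\alpha\ge1$, and then for all $\alpha$ and more general noises in \cite{CSZ,CZZ}. Priola \cite{Pri18} proved Davie's type uniqueness under the same restriction on $\beta$.

The work closest to ours is that of Tian and Wei \cite{TW}. For $\alpha\in(0,2)$ and $\alpha+\beta>1$, they proved uniqueness in law when $p>\alpha/(\alpha+\beta-1)$, and pathwise and Davie's type uniqueness when also $\beta>1-\alpha/2$. They gave a counterexample for $p<\alpha/(\alpha+\beta-1)$. Their results do not cover the critical value of $p$, and they do not decide whether the restriction on $\beta$ is needed.

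Examples with additive noise and no strong solution have appeared recently. Hess-Childs and Rowan \cite{HR} used time-dependent random alternating shears to disprove pathwise uniqueness for Brownian noise and drifts of negative regularity. They also treated fractional Brownian noise, and they list the extension to stable processes as an open problem. Luo and Zhao \cite{LZ} gave a Brownian example with a divergence-free drift in $L^\infty_tL^d_x$.

In this paper we prove well-posedness at the critical value of $p$ and at $\beta=1-\alpha/2$, and we construct counterexamples in all the remaining cases.

\subsection{Setup and notations}
$\bullet$ We write $\|h\|_0=\sup|h|$, $[h]_\beta=\sup_{x\ne y}|h(x)-h(y)|/|x-y|^\beta$ and $\|h\|_\beta=\|h\|_0+[h]_\beta$. A Borel drift $b$ belongs to $L^p\cC^\beta:=L^p([0,T];\cC_b^\beta(\R^d;\R^d))$ if
\[
m(t):=\|b(t,\cdot)\|_\beta\in L^p([0,T]).
\]
For $\ell\in(0,1)$, $b_\ell$ is the spatial convolution of $b$ with a standard mollifier supported in the ball of radius $\ell$. Thus
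\begin{equation}\label{moll}
\|b(t)-b_\ell(t)\|_0\le m(t)\ell^\beta,\qquad [b_\ell(t)]_\beta\le m(t),\qquad\|\nabla b_\ell(t)\|_0\le Cm(t)\ell^{\beta-1}.
\end{equation}

$\bullet$ The noise is normalized by $\E e^{\ii\xi\cdot L_t}=e^{-t|\xi|^\alpha}$. Its generator is $\cL=\Delta^{\alpha/2}$, its semigroup is $P_t$, and the density of $L_t$ is $K_t$. For $\alpha<2$, $\nu(dz)=c|z|^{-d-\alpha}dz$ is the L\'evy measure and $\tilde N$ is the compensated jump measure. We have $|\nabla^nK_1(y)|\le C(1+|y|)^{-d-\alpha-n}$ for $n=1,2$; see \cite[Lemma 2.2]{CZ}. Since $K_t(y)=t^{-d/\alpha}K_1(t^{-1/\alpha}y)$, it follows that, uniformly in $\theta\in[0,1]$ and for $n=1,2$,
\begin{equation}\label{kernel}
\int|\nabla^nK_t(y)||y|^\theta dy\le Ct^{\frac{\theta-n}\alpha},\qquad
\int|\partial_t\nabla K_t(y)||y|^\theta dy\le Ct^{\frac{\theta-1}\alpha-1}.
\end{equation}
We also use the classical tail bound
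\begin{equation}\label{tail}
\PP\Big(\sup_{t\le1}|L_t|\ge R\Big)\le CR^{-\alpha}.
\end{equation}

$\bullet$ A \emph{solution} of \eqref{sde} is an adapted c\`adl\`ag process on a filtered probability space on which $L$ is an $(\cF_t)$-L\'evy process. It is \emph{strong} if it is adapted to the completed filtration of $L$. \emph{Uniqueness in law} means that all solutions from $x$ have the same law. \emph{Pathwise uniqueness} means that two solutions from $x$ on one filtered space, with the same noise, coincide a.s. \emph{Davie's type uniqueness} means, as in \cite{Pri18,TW}, that for almost every path of $L$ and simultaneously for all $x\in\R^d$, the equation
\begin{equation}\label{ode}
\varphi(t)=x+\int_0^tb(s,\varphi(s)+L_s)\,ds,\qquad t\in[0,T],
\end{equation}
has exactly one continuous solution. It implies pathwise uniqueness. For the drifts considered here, \eqref{ode} always has a solution, by Carath\'eodory's theorem.

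$\bullet$ The Hardy--Littlewood--Sobolev (HLS) inequality \cite[Chapter V]{Stein} states that convolution with $|t|^{a-1}$ maps $L^r(\R)$ boundedly into $L^q(\R)$ if $1<r<q<\infty$ and $a=1/r-1/q$. Kunita's inequality \cite[Theorem 4.4.23]{App} states that, for predictable $H$ and $q\ge2$,
\[
\E\sup_t\Big|\int_0^t\!\!\int H\,d\tilde N\Big|^q\le C_q\E\Big(\iint|H|^2\nu(dz)ds\Big)^{q/2}+C_q\E\iint|H|^q\nu(dz)ds.
\]

$\bullet$ We put $p'=p/(p-1)$. Positive constants $C,c$ may change between occurrences. Auxiliary symbols are local to the proof in which they are defined.

\subsection{Main results}
Two thresholds govern the problem. The first comes from scaling. The map $b\mapsto\vartheta^{1-1/\alpha}b(\vartheta t,\vartheta^{1/\alpha}x)$ preserves the form of \eqref{sde}, and it preserves the $L^p$ norm of $[b(t)]_\beta$ exactly when $p$ equals
\[
p_*:=\frac\alpha{\alpha+\beta-1}\qquad(\alpha+\beta>1).
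\]
The second is suggested by the central limit theorem. The noise forgets the phase of an oscillation of wavelength $r$ in time $r^\alpha$. If the amplitude is $r^\beta$, two particles therefore acquire a relative displacement of order $r^{\beta+\alpha/2}$ in unit time. This exceeds the wavelength when $\beta<1-\alpha/2$.

Our first result includes both thresholds.

\begin{theorem}\label{th1}
Let $d\ge1$, $\alpha\in(0,2]$, $\beta\in(0,1)$ and $b\in L^p\cC^\beta$, where
\begin{equation}\label{W}
\alpha+\beta>1\quad\text{and}\quad p_*\le p\le\infty.
\end{equation}

(i) For every $x$, equation \eqref{sde} has a solution, and uniqueness in law holds.

(ii) If $d=1$, pathwise uniqueness holds.

(iii) If $\beta\ge1-\alpha/2$, Davie's type uniqueness holds. Moreover, for every $x$ there is a strong solution, and it is pathwise unique.
\end{theorem}

None of the hypotheses can be relaxed.

\begin{theorem}\label{th2}
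(i) Let $d\ge2$ and $\alpha\in(0,2)$. There is a time-independent, compactly supported, divergence-free drift, smooth off the origin and in $\cC_b^\beta$ for every $0<\beta<1-\alpha/2$, for which \eqref{sde} with $x=0$ is unique in law and has no strong solution. It has two solutions with the same noise which a.s.\ differ on every interval $[0,\varepsilon]$.

(ii) Let $d=1$ and $\alpha\in(0,2)$. There is a drift, in $L^\infty\cC^\beta$ for every $0<\beta<1-\alpha/2$, such that for almost every path of $L$, equation \eqref{ode} has two solutions for some $x$.

(iii) Let $d\ge1$ and $\alpha\in(0,1)$. There is $b\in L^\infty\cC^{1-\alpha}$ for which \eqref{sde} with $x=0$ has two solutions with the same noise and different laws.

(iv) Let $d\ge1$, $\alpha\in(0,2]$, $\beta\in(0,1)$, $\alpha+\beta>1$ and $1\le p<p_*$. Then the conclusion of (iii) holds for some $b\in L^p\cC^\beta$.
\end{theorem}

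The example in (iv) is that of \cite{GG,TW}, and we include its short proof for completeness. Together, the two theorems give a full classification.

\begin{corollary}\label{cor}
Let $d\ge1$, $\alpha\in(0,2]$, $\beta\in(0,1)$ and $p\in[1,\infty]$. Each property below holds for all $b\in L^p\cC^\beta$ and all initial points if and only if the condition next to it is satisfied.
\begin{center}
\begin{tabular}{ll}
\hline
Uniqueness in law, $d\ge1$ & \eqref{W}\\
Pathwise uniqueness, $d=1$ & \eqref{W}\\
Pathwise uniqueness, $d\ge2$ & \eqref{W} and $\beta\ge1-\alpha/2$\\
Davie's type uniqueness, $d\ge1$ & \eqref{W} and $\beta\ge1-\alpha/2$\\
\hline
\end{tabular}
\end{center}
\end{corollary}
\begin{proof}
Sufficiency is Theorem \ref{th1}. If \eqref{W} fails, all the properties fail by Theorem \ref{th2} (iii) or (iv); note that $L^\infty\cC^{1-\alpha}\subset L^p\cC^\beta$ when $\beta\le1-\alpha$. If $\beta<1-\alpha/2$, use Theorem \ref{th2} (i) for $d\ge2$ and (ii) for $d=1$.
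\end{proof}

\begin{remark}\rm
(i) The case $\beta=1-\alpha/2$ of Theorem \ref{th1} appears to be new even for time-independent drifts. By Theorem \ref{th2} (i), Priola's exponent is optimal already for such drifts when $d\ge2$.

(ii) For $\alpha=2$, Theorem \ref{th1} gives well-posedness in $L^{2/(1+\beta)}\cC^\beta$ without any Dini, Lorentz or smallness condition. Here $L^{p_*}$ cannot be replaced by weak $L^{p_*}$ when $d\ge2$. Indeed, the drift $t^{-1/2}B(x/\sqrt t)$ of \cite{LZ}, with $B$ smooth and compactly supported, satisfies $m(t)\le Ct^{-1/p_*}$ and admits no strong solution.

(iii) Theorem \ref{th2} (iii) shows that a smallness condition like that of \cite{Zhao} cannot be dropped for time-dependent drifts.
\end{remark}

\section{Fractional Kolmogorov equations}\label{sec2}
We only need a priori estimates for equations that are smooth in space. Let $I=[s,t]\subset[0,T]$ and $\phi\in\cC_b^\infty$. Let $a$ and $f$ be smooth in $x$, and suppose that they and each of their spatial derivatives are bounded by integrable functions of time. Consider
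\begin{equation}\label{pde}
\partial_ru+\cL u+a\cdot\nabla u+f=0\ \text{ on }I\times\R^d,\qquad u(t,\cdot)=\phi.
\end{equation}
The Feynman--Kac formula gives a solution which is absolutely continuous in time and bounded together with all its spatial derivatives. It\^o's formula applies to this solution. Set $\kappa=1\wedge(1/\alpha)$, so that $\kappa>1/2$ when $\alpha<2$.

The first lemma freezes the drift along its own integral curves, as in \cite{CSZ,CMP,TW}.

\begin{lemma}\label{lem:freeze}
Let $\theta\in(0,1)$, and put $F(\tau)=[a(\tau)]_\theta\|\nabla u(\tau)\|_0+[f(\tau)]_\theta$ and $\sigma=\tau-r$. Then, for $r\in I$,
\begin{equation}\label{grad}
\|\nabla u(r)\|_0\le\|\nabla\phi\|_0+C\int_r^t\sigma^{\frac{\theta-1}\alpha}F(\tau)\,d\tau.
\end{equation}
If $\phi=0$, then also
\begin{align}
\|\nabla^2u(r)\|_0&\le C\int_r^t\sigma^{\frac{\theta-2}\alpha}F(\tau)\,d\tau,\label{hess}\\
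\|\nabla u(r,\cdot+z)-\nabla u(r,\cdot)\|_0&\le C\int_r^t\sigma^{\frac{\theta-1}\alpha}\Big(1\wedge\frac{|z|^\alpha}\sigma\Big)^\kappa F(\tau)\,d\tau.\label{incr}
\end{align}
The constant depends only on $d$ and $\alpha$.
\end{lemma}
\begin{proof}
Fix $(r,x)$ and let $\dot\xi_\tau=a(\tau,\xi_\tau)$, $\xi_r=x$. The function $v(\tau,y)=u(\tau,\xi_\tau+y)$ satisfies $\partial_\tau v+\cL v+g=0$, where
\[
g(\tau,y)=[a(\tau,\xi_\tau+y)-a(\tau,\xi_\tau)]\cdot\nabla u(\tau,\xi_\tau+y)+f(\tau,\xi_\tau+y).
\]
Note that $|g(\tau,y)-g(\tau,0)|\le F(\tau)|y|^\theta$. By Duhamel's formula, for $h\ge0$ and $n=1,2$,
\[
\nabla^nP_hu(r,x)=\nabla^nP_{h+t-r}\phi(\xi_t)+\int_r^t\!\!\int(\nabla^nK_{h+\sigma})(-y)\,[g(\tau,y)-g(\tau,0)]\,dy\,d\tau.
\]
With $h=0$, \eqref{kernel} gives \eqref{grad} and \eqref{hess}. For $\phi=0$ and $h>0$ it gives
\[
\|\nabla^2P_hu(r)\|_0\le C\int_r^t(h+\sigma)^{\frac{\theta-2}\alpha}F\,d\tau,\qquad
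\|\nabla u(r)-\nabla P_hu(r)\|_0\le C\int_r^t\sigma^{\frac{\theta-1}\alpha}\Big(1\wedge\frac h\sigma\Big)F\,d\tau.
\]
The left side of \eqref{incr} is at most $2\|\nabla u(r)-\nabla P_hu(r)\|_0+|z|\|\nabla^2P_hu(r)\|_0$. Take $h=|z|^\alpha$.
\end{proof}

In the rest of this section $b\in L^p\cC^\beta$ with $p=p_*\in(1,\infty)$, so that $(1-\beta)/\alpha=1/p'$. Constants depend only on $d,\alpha,\beta,T$. The kernel $\sigma^{-1/p'}$ in \eqref{grad} just fails to lie in $L^{p'}$, so we cannot bound $\nabla u$ uniformly as $a\to b$. We use two substitutes.

\begin{lemma}\label{lem:weak}
There is $\varepsilon_0>0$ with the following property. If $\|m\|_{L^p(I)}\le\varepsilon_0$, then the solution $u_\ell$ of \eqref{pde} with $a=b_\ell$ and $f=0$ satisfies
\[
\int_I\|\nabla u_\ell(r)\|_0^{2p'}dr\le C\|\nabla\phi\|_0^{2p'}\qquad\text{for all }\ell.
\]
\end{lemma}
\begin{proof}
Let $G(r)=\|\nabla u_\ell(r)\|_0$, which is bounded, and $q=2p'$. By \eqref{grad} with $\theta=\beta$,
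\[
G(r)\le\|\nabla\phi\|_0+C\int_r^t(\tau-r)^{\frac1p-1}m(\tau)G(\tau)\,d\tau.
\]
Since $1/p+1/q<1$, the HLS and H\"older inequalities give
$\|G\|_{L^q(I)}\le C\|\nabla\phi\|_0+C\varepsilon_0\|G\|_{L^q(I)}$. The last term is absorbed when $\varepsilon_0$ is small.
\end{proof}

Now let $U$ be the vector-valued solution of \eqref{pde} with $a=f=b_\ell$ and $\phi=0$. Define
\[
D(r)^2=\int\|\nabla U(r,\cdot+z)-\nabla U(r,\cdot)\|_0^2\,\nu(dz)\quad(\alpha<2),\qquad D(r)=\|\nabla^2U(r)\|_0\quad(\alpha=2).
\]

\begin{lemma}\label{lem:strong}
Suppose that $\beta\ge1-\alpha/2$, equivalently $p\le2$. There are $\varepsilon_1>0$ and $\ell_0\in(0,e^{-1})$ such that, if $\ell\le\ell_0$ and
\begin{equation}\label{small}
(\log(1/\ell))^{1/p'}\|m\|_{L^p(I)}\le\varepsilon\le\varepsilon_1,
\end{equation}
then $\sup_{r\in I}\|\nabla U(r)\|_0+\|D\|_{L^2(I)}\le C\varepsilon$.
\end{lemma}
\begin{proof}
Put $\eta=1/\log(1/\ell)$ and $\theta=\beta+\alpha\eta$, with $\ell_0$ so small that $\theta<1$. By \eqref{moll},
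\[
[b_\ell(r)]_\theta\le C\ell^{\beta-\theta}m(r)=Ce^\alpha m(r).
\]
We have $(\theta-1)/\alpha=\eta-1/p'$, and the norm of $\sigma^{\eta-1/p'}$ in $L^{p'}(0,T)$ is at most $C\eta^{-1/p'}$. So \eqref{grad} and \eqref{small} give $\sup_I\|\nabla U\|_0\le C\varepsilon(1+\sup_I\|\nabla U\|_0)$. For small $\varepsilon_1$ this proves the gradient bound. It also shows that $F\le Cm$ in Lemma \ref{lem:freeze}, for either of the exponents $\beta$ and $\theta$.

\smallskip
\textbf{Case 1:} $p<2$. Use Lemma \ref{lem:freeze} with exponent $\beta$. If $\alpha<2$, then $2\kappa>1$ and
$\int(1\wedge|z|^\alpha/\sigma)^{2\kappa}\nu(dz)=C/\sigma$. Hence \eqref{incr} and Minkowski's inequality give
\[
D(r)\le C\int_r^t(\tau-r)^{\frac1p-\frac32}m(\tau)\,d\tau.
\]
If $\alpha=2$, the same bound is \eqref{hess}. By the HLS inequality, $\|D\|_{L^2(I)}\le C\|m\|_{L^p(I)}\le C\varepsilon$.

\smallskip
\textbf{Case 2:} $p=2$. Then $\alpha<2$, and we may assume $2\eta\le\kappa-1/2$. For $h>0$,
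\[
\int_0^T\sigma^{\eta-\frac12}(1\wedge h/\sigma)^\kappa\,d\sigma\le C(1\wedge h)^{\frac12+\eta}.
\]
Use \eqref{incr} with exponent $\theta$ and Young's convolution inequality in time, and then integrate in $z$:
\[
\|D\|_{L^2(I)}^2\le C\|m\|_{L^2(I)}^2\int(1\wedge|z|^\alpha)^{1+2\eta}\nu(dz)\le C\eta^{-1}\|m\|_{L^2(I)}^2\le C\varepsilon^2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th1}}
Since $T$ is finite, we may assume $p=p_*$. We start with a standard compactness argument, in a form that also serves in Section \ref{sec4}.

\begin{lemma}\label{lem:compact}
Let $b,b^N,\tilde b^N$ be drifts that are continuous in $x$ and whose sup norms are integrable in time. Suppose that
\[
\int_0^T\big(\|b^N(t)-b(t)\|_0+\|\tilde b^N(t)-b(t)\|_0\big)dt\to0,\qquad x^N\to x,\quad\tilde x^N\to x.
\]
Let $X^N,\tilde X^N$ be solutions with data $(b^N,x^N)$ and $(\tilde b^N,\tilde x^N)$, on one filtered space and with the same noise. Then there are solutions $X,\tilde X$ of \eqref{sde}, on one filtered space and with the same noise, such that along a subsequence $(X^N_t,\tilde X^N_t)\to(X_t,\tilde X_t)$ in law for every $t$.
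\end{lemma}
\begin{proof}
The processes $X^N-L$ and $\tilde X^N-L$ have a common deterministic modulus of continuity. So the triples $(X^N-L,\tilde X^N-L,L)$ are tight, with the uniform topology in the first two components and the Skorohod topology in the third. Realize a convergent subsequence almost surely. The noise paths converge at all but countably many times, so the equations pass to the limit by dominated convergence.

For each $s$, the triple restricted to $[0,s]$ is independent of the increments of the noise after $s$. This persists in the limit, because $L$ has no fixed discontinuities. Hence the limiting noise is a L\'evy process for the filtration of the limiting triple. The absence of fixed discontinuities also gives the convergence at each $t$.
\end{proof}

\subsection{Proof of Theorem \ref{th1} (i)}
Existence follows from Lemma \ref{lem:compact} with $b^N=\tilde b^N=b_{1/N}$.

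Let $X$ be any solution, let $\phi\in\cC_b^\infty$, and let $I=[s,t]$ and $u_\ell$ be as in Lemma \ref{lem:weak}. By It\^o's formula, \eqref{moll} and H\"older's inequality,
\[
\big|\E[\phi(X_t)\mid\cF_s]-u_\ell(s,X_s)\big|\le\ell^\beta\int_Im(r)\|\nabla u_\ell(r)\|_0\,dr\le C\ell^\beta\|\nabla\phi\|_0.
\]
The functions $u_\ell$ do not depend on $X$. Let $0=s_0<\dots<s_n$ satisfy $\|m\|_{L^p(s_{j-1},s_j)}\le\varepsilon_0$ for all $j$. Letting $\ell\to0$, we see that the law of $(X_{s_0},\dots,X_{s_{j-1}})$ determines that of $(X_{s_0},\dots,X_{s_j})$. Every finite set of times is contained in such a sequence, so the law of $X$ is unique.

\subsection{Proof of Theorem \ref{th1} (ii)}
We recall the argument of \cite{TTW}. If $X,Y$ are solutions from $x$ with the same noise, then $X-Y$ is absolutely continuous and
\[
\frac d{dt}(X_t-Y_t)^+=1_{\{X_t>Y_t\}}[b(t,X_t)-b(t,Y_t)]\quad\text{for a.e. }t.
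\]
So $X\vee Y$ is a solution. By (i) it has the same law as $X$ and as $Y$, which forces $X=X\vee Y=Y$ a.s.

\subsection{Proof of Theorem \ref{th1} (iii)}
We apply the It\^o--Tanaka trick of \cite{FGP,Pri12} on each of many short intervals and count the intervals. The resulting loss resembles that for log-Lipschitz vector fields in \cite{BC}.

\begin{lemma}\label{lem:stab}
Let $\beta\ge1-\alpha/2$ and $q\ge2$. There is $C_q=C_q(d,\alpha,\beta,T)$ with the following property. Let $\ell\le\ell_0$, and let $X,Y$ solve the SDE with drift $b_\ell$ on $[s,t]$, with the same noise and with $\cF_s$-measurable initial values. Then
\[
\Big\|\sup_{[s,t]}|X-Y|\Big\|_{L^q(\Omega)}\le4\,\ell^{-C_qw}\|X_s-Y_s\|_{L^q(\Omega)},\qquad w=\int_s^tm(r)^p\,dr.
\]
\end{lemma}
\begin{proof}
Put $Z=X-Y$ and $Z^*=\sup_{[s,t]}|Z|$. We may assume $Z_s\in L^q$, and then $Z^*\le|Z_s|+2\|m\|_{L^1}\in L^q$. Suppose first that $I=[s,t]$ satisfies \eqref{small}. By It\^o's formula and the equation for $U$,
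\[
Z_r+U(r,X_r)-U(r,Y_r)=Z_s+U(s,X_s)-U(s,Y_s)+M_r.
\]
For $\alpha<2$, $M$ is the integral against $\tilde N$ of
\[
H(\tau,z)=U(\tau,X_{\tau-}+z)-U(\tau,X_{\tau-})-U(\tau,Y_{\tau-}+z)+U(\tau,Y_{\tau-}).
\]
We have $|H(\tau,z)|\le\|\nabla U(\tau,\cdot+z)-\nabla U(\tau,\cdot)\|_0Z^*$. Lemma \ref{lem:strong} therefore gives
\[
\iint|H|^2\nu(dz)d\tau\le(C\varepsilon Z^*)^2,\qquad|H|\le C\varepsilon Z^*.
\]
By Kunita's inequality, $\|\sup|M|\|_{L^q}\le C(q)\varepsilon\|Z^*\|_{L^q}$. For $\alpha=2$ the same bound follows from the Burkholder--Davis--Gundy inequality, since $M=\int[\nabla U(X)-\nabla U(Y)]dL$. Consequently
\[
\|Z^*\|_{L^q}\le(1+C\varepsilon)\|Z_s\|_{L^q}+C(q)\varepsilon\|Z^*\|_{L^q}.
\]
Fix $\varepsilon=\varepsilon(q)$ so small that this implies $\|Z^*\|_{L^q}\le2\|Z_s\|_{L^q}$.

A general interval splits into $n\le1+\varepsilon^{-p}w\,(\log(1/\ell))^{p-1}$ intervals satisfying \eqref{small}. Iteration gives $\|Z^*\|_{L^q}\le2^{n+1}\|Z_s\|_{L^q}$. Since $p\le2$, we have $(\log(1/\ell))^{p-1}\le\log(1/\ell)$, and the claim follows.
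\end{proof}

We now use a discrete form of Shaposhnikov's telescoping argument \cite{Sha}, with the flow of the mollified equation in place of the true flow. Let $q=4(2d+1)/\beta$. Divide $[0,T]$ into finitely many intervals $J=[s,t]$ with $C_q\int_Jm^p\le\beta^2/4$. It suffices to prove the following for each such $J$ and each integer $R$: almost surely, any two solutions of $\dot\varphi=b(r,\varphi+L_r)$ on $J$ with the same initial value in $\{|x|\le R\}$ coincide.

For a large integer $n$, put $\delta=n^{-1/(1-\beta)}$ and $\ell=\delta^{1/\beta}$. Choose $s=s_0<\dots<s_n=t$ with $\int_{s_j}^{s_{j+1}}m\le\|m\|_{L^1}/n$. Let $\Psi_{r,r'}$ be the flow of $\dot\psi=b_\ell(r,\psi+L_r)$, and let
\[
\mathcal Z=\big\{z\in\delta\mathbb Z^d:|z|\le R+\|m\|_{L^1}+\sqrt d\big\}.
\]
Given a solution $\varphi$ as above, round $\varphi(s_j)$ to a nearest point $z_j\in\mathcal Z$ by a fixed Borel rule. By \eqref{moll}, the quantity $S=\sup_{r\in[s_j,s_{j+1}]}|\varphi(r)-\Psi_{s_j,r}(z_j)|$ satisfies
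\[
S\le\sqrt d\,\delta+\|m\|_{L^1}\delta^{1-\beta}(S^\beta+\delta).
\]
Since $\beta<1$, we get $S\le C_1\delta$, where $C_1$ is deterministic and independent of $n$ and $\varphi$. In particular,
$|\Psi_{s_j,s_{j+1}}(z_j)-z_{j+1}|\le C_2\delta$ with $C_2=C_1+\sqrt d$. Define
\[
\Xi_n=\max_{j<n,\ z,z'\in\mathcal Z}\ 1_{\{|\Psi_{s_j,s_{j+1}}(z)-z'|\le C_2\delta\}}\sup_{r\in[s_{j+1},t]}|\Psi_{s_j,r}(z)-\Psi_{s_{j+1},r}(z')|.
\]
Each indicator is $\cF_{s_{j+1}}$-measurable. Apply Lemma \ref{lem:stab} from time $s_{j+1}$, taking equal initial values where the indicator vanishes. Each term in the maximum then has $L^q$ norm at most $C\delta^{1-\beta/4}$. There are at most $C\delta^{-2d-1}$ terms, so
\[
\|n\Xi_n\|_{L^q}\le C\delta^{\beta-1}\delta^{1-\beta/4}\delta^{-(2d+1)/q}=C\delta^{\beta/2}.
\]
Thus $n\Xi_n\to0$ a.s.\ along the powers of two. The exceptional set depends only on the path of $L$.

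For $r\in[s_k,s_{k+1}]$ we have
\[
|\varphi(r)-\Psi_{s,r}(z_0)|\le C_1\delta+\sum_{j<k}|\Psi_{s_{j+1},r}(z_{j+1})-\Psi_{s_j,r}(z_j)|\le C_1\delta+n\Xi_n.
\]
Off the exceptional set, every solution is therefore the limit of $\Psi_{s,r}(z_0)$ along the powers of two. Since $z_0$ depends only on $\varphi(s)$ and $n$, Davie's type uniqueness follows, and with it pathwise uniqueness. The same limit formula, applied on the successive intervals $J$, shows that the solution $\varphi$ of \eqref{ode} is adapted to the completed filtration of $L$. Hence $\varphi+L$ is a strong solution. \qed

\section{Proof of Theorem \ref{th2}}\label{sec4}
Throughout this section $\gamma=1-\alpha/2$, and we regard $L$ as defined for all $t\ge0$.

\subsection{Proof of Theorem \ref{th2} (i)}
As in \cite{HR}, we use alternating shears, each of which passes a separation on to the next larger wavelength. Our shears are deterministic, and they are placed on concentric annuli instead of consecutive time intervals. The noise then selects the right shear at the right time.

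\medskip
\textbf{Step 1: the drift.} For $s\ge0$ and integers $n\ge1$, put
\[
\rho(s)=e^{-s^2},\quad t(s)=\rho(s)^\alpha,\quad t_n=t(n),\quad I_n=(t_{n+1},t_n],\quad k_n=e^{n^3},\quad A_n=e^{n^{5/2}}k_n^{-\gamma}.
\]
Choose $\chi\in\cC_c^\infty((1/5,4/5))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/4,3/4]$. Set
$\chi_n(x)=\chi(\sqrt{\log(1/|x|)}-n)$ for $0<|x|<1$, and $\chi_n=0$ elsewhere. Then
\begin{equation}\label{supp}
\operatorname{supp}\chi_n\subset\{\rho(n+4/5)<|x|<\rho(n+1/5)\}.
\end{equation}
Let $(i_n,j_n)=(1,2)$ for even $n$ and $(2,1)$ for odd $n$, so that $i_{n-1}=j_n$. With $(i,j)=(i_n,j_n)$ and $H_n=A_nk_n^{-1}\chi_n\cos(k_nx^i)$, define
\[
b^{(n)}=(\partial_jH_n)e_i-(\partial_iH_n)e_j=A_n\chi_n\sin(k_nx^i)e_j+R_n,\qquad b=\sum_{n\ge1}b^{(n)}.
\]

We write $u=\tO(v)$ if $|u|\le C_\varepsilon k_n^\varepsilon v$ for every $\varepsilon>0$. Here $C_\varepsilon$ is deterministic and does not depend on $n$, on time, or on the indices $N,l$ introduced below. Each derivative of $\chi_n$ is bounded by $Ce^{Cn^2}=\tO(1)$. Hence
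\begin{equation}\label{sizes}
\|b^{(n)}\|_0=\tO(k_n^{-\gamma}),\qquad\|\nabla b^{(n)}\|_0=\tO(k_n^{1-\gamma}),\qquad\|R_n\|_0=\tO(k_n^{-1-\gamma}).
\end{equation}
It follows that $\|b^{(n)}\|_\beta=\tO(k_n^{\beta-\gamma})$, so $b\in\cC_b^\beta$ for all $0<\beta<\gamma$. Clearly $b$ is compactly supported, divergence-free and smooth off the origin. Since $\gamma>0\vee(1-\alpha)$, Theorem \ref{th1} (i) gives uniqueness in law.

\medskip
\textbf{Step 2: $|L|$ as a clock.} As $d>\alpha$, we have $\int_0^\infty K_t(x)dt=c|x|^{\alpha-d}$. So $(|L_t|^{\alpha-d})_{t\ge1}$ is a nonnegative supermartingale with finite mean, and $\PP(\inf_{t\ge1}|L_t|\le r)\le Cr^{d-\alpha}$. For $s\ge1$, let
\[
B(s)=\Big\{\sup_{t\le t(s)}|L_t|\ge\rho(s-\tfrac1{10})\Big\}\cup\Big\{\inf_{t\ge t(s)}|L_t|\le\rho(s+\tfrac1{10})\Big\}.
\]
The preceding bound, \eqref{tail} and scaling give $\PP(B(s))\le Ce^{-cs}$. Off $B(n+2/5)\cup B(n+3/5)$, we have $\chi_n(L_t)=1$ for $t(n+3/5)\le t\le t(n+2/5)$. Therefore
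\begin{equation}\label{occ}
\PP\Big(\int_{I_n}\chi_n(L_t)^2dt<ce^{-\alpha(n+1)^2}\Big)\le Ce^{-cn}.
\end{equation}

\medskip
\textbf{Step 3: one shear.} Fix $N$. Let $\varphi=0$ and $\psi=\pi k_N^{-1}e_{i_N}$ on $[0,t_{N+1}]$. On $I_n$, for $n=N,N-1,\dots,1$, continue them by
\[
\dot\varphi_t=b^{(n)}(\varphi_t+L_t),\qquad\dot\psi_t=b^{(n)}(\psi_t+L_t).
\]
By \eqref{sizes},
\begin{equation}\label{near}
|\varphi_t|+|\psi_t|=\tO(k_n^{-\gamma})\qquad(t\le t_n,\ n\le N).
\end{equation}
Define
\[
\zeta_n=\exp\big(\ii k_n\varphi^{i_n}_{t_{n+1}}\big)-\exp\big(\ii k_n\psi^{i_n}_{t_{n+1}}\big),\qquad
E_n=\Big\{|\zeta_n|\ge\frac1{2(n+1)^2}\Big\},\qquad
\vartheta_n=k_{n-1}\big(\varphi^{j_n}_{t_n}-\psi^{j_n}_{t_n}\big).
\]
Then $|\zeta_N|=2$ and $|\zeta_{n-1}|=|e^{\ii\vartheta_n}-1|$.

\begin{lemma}\label{lem:shear}
For $2\le n\le N$ and $1\le l\le n^2$ we have $|\E[1_{E_n}e^{\ii l\vartheta_n}]|\le Ce^{-cn}$, with constants independent of $n,N,l$.
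\end{lemma}
\begin{proof}
We use the corrector method of homogenization (see \cite{PSV}). By symmetry, take $(i_n,j_n)=(1,2)$. Write $k=k_n$, $\lambda=lk_{n-1}$ and $\mu=\lambda A_n=\tO(k^{\alpha/2})$. For $t\in[t_{n+1},t_n]$, set
\[
\Phi_t=1_{E_n}e^{\ii\lambda(\varphi_t^2-\psi_t^2)},\qquad
h_t(x)=\chi_n(x+\varphi_t)e^{\ii k\varphi_t^1}-\chi_n(x+\psi_t)e^{\ii k\psi_t^1}.
\]
Here superscripts on $\varphi,\psi,L,x$ denote coordinates. By \eqref{sizes},
\begin{equation}\label{Phi}
\dot\Phi_t=\ii V_t\Phi_t+\tO(k^{-\gamma}),\qquad V_t=\mu\operatorname{Im}\big(h_t(L_t)e^{\ii kL_t^1}\big).
\end{equation}
Only $R_n$ moves the first coordinates, so $k(|\dot\varphi^1|+|\dot\psi^1|)=\tO(k^{-\gamma})$. Together with \eqref{sizes} and \eqref{near}, this gives
\begin{equation}\label{h}
\|h_t\|_{\cC^2}=\tO(1),\qquad\|\partial_th_t\|_0+\|h_t-\zeta_n\chi_n\|_0=\tO(k^{-\gamma}).
\end{equation}

Let $Q=\frac12\mu^2k^{-\alpha}|\zeta_n|^2$, which is $\cF_{t_{n+1}}$-measurable. Since
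$\mu^2k^{-\alpha}=l^2e^{2n^{5/2}}(k_{n-1}/k_n)^2$, we have $Q=\tO(1)$ and
\[
Q\ge Q_n:=\frac{\exp(2n^{5/2}-6n^2)}{8(n+1)^4}\qquad\text{on }E_n.
\]
For an independent copy $L'$ of $L$, with expectation $\E'$, put
\[
g_t(x)=\E'\exp\Big(-Q\int_t^{t_n}\chi_n(x+L'_{r-t})^2dr\Big).
\]
Then $\partial_tg+\cL g=Q\chi_n^2g$ and $g_{t_n}=1$. Differentiating the formula shows that $\|g_t\|_{\cC^2}=\tO(1)$, and the equation then gives $\|\partial_tg_t\|_0=\tO(1)$.

For a process $W$, write $\langle W\rangle=\E\int_{I_n}\Phi_tW_t\,dt$. Inside these brackets, functions of $x$ are evaluated at $L_t$. By It\^o's formula and \eqref{Phi},
\begin{equation}\label{main}
\E\Phi_{t_n}-\E[\Phi_{t_{n+1}}g_{t_{n+1}}(L_{t_{n+1}})]=\ii\langle gV\rangle+\langle Q\chi_n^2g\rangle+\tO(k^{-\gamma}).
\end{equation}
We show that the two brackets nearly cancel.

Put $\sigma=\alpha^2/4$, so that $\alpha-1<\sigma<\alpha/2$. Let $f$ be one of $gh,g\bar h,gh^2,g\bar h^2$, and let $\mathsf e(x)=e^{\ii akx^1}$ with $a\in\{\pm1,\pm2\}$. Then $\|f_t\|_{\cC^2}+\|\partial_tf_t\|_0=\tO(1)$, and
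\[
\cL(f\mathsf e)+|ak|^\alpha f\mathsf e=\mathsf e\,\cL f+\int[f(\cdot+z)-f][\mathsf e(\cdot+z)-\mathsf e]\,\nu(dz)=\tO(k^\sigma),
\]
because $\int(1\wedge|z|)(1\wedge k|z|)\nu(dz)\le Ck^\sigma$. The field $f_t(x)$ is a smooth function of $t,x,\varphi_t,\psi_t,Q$. We may thus apply It\^o's formula to $\Phi_t(f_t\mathsf e)(L_t)$, take expectations and divide by $|ak|^\alpha$. This gives
\begin{equation}\label{ibp}
\langle f\mathsf e\rangle=\ii|ak|^{-\alpha}\langle Vf\mathsf e\rangle+\tO(k^{\sigma-\alpha}).
\end{equation}
In particular, $\langle f\mathsf e\rangle=\tO(k^{-\alpha/2})$.

Now $gV$ is a combination of two terms $f\mathsf e$ with $a=\pm1$ and coefficients of modulus $\mu/2$. So \eqref{ibp} yields
\[
\ii\langle gV\rangle=-k^{-\alpha}\langle gV^2\rangle+\tO(k^{\sigma-\alpha/2}).
\]
Furthermore, $V^2=\frac12\mu^2\big(|h|^2-\operatorname{Re}(h^2e^{2\ii kL^1})\big)$, and $\mu^2k^{-\alpha}=\tO(1)$. Use \eqref{h} for the first term, and the bound after \eqref{ibp} with $a=\pm2$ for the second. We obtain
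\[
k^{-\alpha}\langle gV^2\rangle=\langle Q\chi_n^2g\rangle+\tO(k^{-\gamma}+k^{-\alpha/2}).
\]
Thus the right side of \eqref{main} has modulus at most $Ck^{-c}$. By the Markov property of $L$ and \eqref{occ},
\[
|\E\Phi_{t_n}|\le\E\exp\Big(-Q_n\int_{I_n}\chi_n(L_t)^2dt\Big)+Ck^{-c}\le Ce^{-cn}.\qedhere
\]
\end{proof}

\textbf{Step 4: conclusion.} Off $E_{n-1}$ we have $|e^{\ii\vartheta_n}-1|<1/(2n^2)$, and hence $|n^{-2}\sum_{l=1}^{n^2}e^{\ii l\vartheta_n}|\ge1/2$. Expanding the square and using Lemma \ref{lem:shear},
\[
\PP(E_n\setminus E_{n-1})\le4\,\E\Big[1_{E_n}\Big|n^{-2}\sum_{l=1}^{n^2}e^{\ii l\vartheta_n}\Big|^2\Big]\le Cn^{-2}.
\]
Since $E_N$ is certain, $\PP(E_M)\ge1-C/M$ for all $M\le N$. On $E_M$,
\[
|\varphi_{t_{M+1}}-\psi_{t_{M+1}}|\ge c_M:=\frac1{2(M+1)^2k_M}.
\]

Let $X^N,\tilde X^N$ solve the SDE with the smooth time-independent drift $b^N=\sum_{n\le N}b^{(n)}$, starting from $0$ and from $\pi k_N^{-1}e_{i_N}$. Take $M$ large, with $t_M\le T$, and let $N\ge M$. Work off $\bigcup_{n\ge M}B(n)$, an event of probability at most $Ce^{-cM}$.

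For $t\le t_{N+1}$, both $\varphi_t+L_t$ and $\psi_t+L_t$ lie in $\{|x|<\rho(N+4/5)\}$, where $b^N=0$. For $t\in I_n$ with $M\le n\le N$, we have $\rho(n+11/10)<|L_t|<\rho(n-1/10)$. By \eqref{near}, both points then lie in
\[
\{\rho(n+6/5)<|x|<\rho(n-1/5)\},
\]
where $b^N=b^{(n)}$ by \eqref{supp}. So $X^N=\varphi+L$ and $\tilde X^N=\psi+L$ on $[0,t_M]$, and
\[
\PP\big(|X^N_{t_{M+1}}-\tilde X^N_{t_{M+1}}|\ge c_M\big)\ge1-C/M.
\]
By Lemma \ref{lem:compact} and the portmanteau theorem, the same bound holds, for all large $M$, for two solutions $X,\tilde X$ of \eqref{sde} from $0$ with the same noise. Hence they a.s.\ differ on every interval $[0,\varepsilon]$.

Finally, \eqref{sde} expresses $L$ as a function of $X$, so uniqueness in law also determines the law of $(X,L)$. If one solution were a measurable function of its noise, every solution would be the same function of its noise. This would give $X=\tilde X$, a contradiction. \qed

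\subsection{Proof of Theorem \ref{th2} (ii)}
We make two trajectories coalesce backwards in time. The model for this behaviour is the coalescence in the rough stochastic flows of Le Jan and Raimond \cite{LR}. Let $t_n=\sum_{j\ge n}j^{-2}$, and set
\[
b(t,x)=n^22^{-\gamma n}\sin(2^nx)\qquad\text{for }t_{n+1}<t\le t_n,
\]
with $b=0$ at all other times. Then $b\in L^\infty\cC^\beta$ for all $0<\beta<\gamma$.

Fix $M\ge3$ with $t_M\le T$. The process $\hat L_s=L_{(t_M-s)-}-L_{t_M-}$, $0\le s<t_M$, has the same law as $L$. Let $X,Y$ solve the SDE with drift $-b(t_M-s,\cdot)$ and noise $\hat L$ on $[0,t_M)$, starting from $2^{-M}e^{-M^2/4}$ and from $0$. Put $Z=X-Y$.

For $n\ge M$, consider the stage of duration $n^{-2}$ during which the drift is $-A\sin(kx)$, with $k=2^n$ and $A=n^2k^{-\gamma}$. Measure time from the start of this stage, and put
\[
\Gamma_s^X=-kA\int_0^s\cos(kX_r)\,dr.
\]
Define $\Gamma^Y$ in the same way. We have $\frac d{ds}\sin(kZ/2)=-\frac12kA(\cos kX+\cos kY)\sin(kZ/2)$, so
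\begin{equation}\label{mob}
\sin(kZ_s/2)=\sin(kZ_0/2)\exp\big((\Gamma_s^X+\Gamma_s^Y)/2\big).
\end{equation}
For $a=1,2$, It\^o's formula gives
\[
(ak)^\alpha\int_0^s\cos(akX_r)dr=\cos(akX_0)-\cos(akX_s)+akA\int_0^s\sin(akX_r)\sin(kX_r)dr+\mathcal M_s^{(a)}.
\]
Here $\mathcal M^{(a)}$ is a martingale, and $\|\sup_s|\mathcal M^{(a)}_s|\|_{L^2}\le Ck^{\alpha/2}/n$ by Doob's inequality. Note that $Ak^{1-\alpha}=n^2k^{-\alpha/2}$ and $A^2k^{2-\alpha}=n^4$. The cases $a=1$ and $a=2$ give, respectively,
\[
\Big\|\sup_s\Big|\Gamma_s^X+n^4\int_0^s\sin^2(kX_r)dr\Big|\Big\|_{L^2}\le Cn,\qquad
\Big\|\sup_s\Big|\int_0^s\cos(2kX_r)dr\Big|\Big\|_{L^2}\le Cn^2k^{-\alpha/2}.
\]
Hence $\|\sup_s|\Gamma_s^X+n^4s/2|\|_{L^2}\le Cn$, and likewise for $Y$. With probability at least $1-Cn^{-2}$, both of these suprema are at most $n^2/8$.

On that event, suppose $0<kZ_0\le e^{-n^2/4}$. By \eqref{mob}, $0<\sin(kZ_s/2)<1$ throughout the stage, so $0<kZ_s<\pi$ by continuity. At the end of the stage,
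\[
2kZ\le2\pi\sin(kZ/2)\le\pi e^{-5n^2/8}\le e^{-(n+1)^2/4}.
\]
This is the hypothesis for the next stage. By induction, $Z_s\to0$ as $s\uparrow t_M$, with probability at least $1-C/M$.

The functions $X_{t_M-t}-L_{t-}$ and $Y_{t_M-t}-L_{t-}$ solve $\dot\varphi=b(t,\varphi+L_t)$ on $(0,t_M]$. They are Lipschitz, so they extend to $t=0$. On the above event they agree at $0$ and differ at $t_M$, and Carath\'eodory's theorem extends them to $[0,T]$. Letting $M\to\infty$ completes the proof. \qed

\subsection{Proof of Theorem \ref{th2} (iii)}
It suffices to treat $d=1$, since in general we may use the drift $b(t,x^1)e_1$. The drift will amplify an arbitrarily small bias through infinitely many scales. The noise causes errors at every scale, and these are corrected by repetition, as in von Neumann's construction of reliable circuits from unreliable parts \cite{vN}.

\medskip
\textbf{Step 1: the drift.} Choose an integer $M$ so large that, with
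\[
\Lambda=(2M)^{1/\alpha},\qquad B=\log\Lambda,\qquad\eta=\Lambda^{-1},\qquad\varsigma=\Lambda^{-5}/2,
\]
we have $M\ge2B+8$. Put $r_n=\Lambda^{-n}$ and $\tau_n=\tau r_n^\alpha$, where $\tau\in(0,T]$ is so small that
\[
\pi_0:=\PP\Big(\sup_{s,t\le\tau}|L_t-L_s|>\varsigma\Big)\le\frac1{4M^2}.
\]
A \emph{block} of level $n$ is a time interval of length $\tau_n$, with a parity $\epsilon\in\{0,1\}$. The only block of level $0$ is $[0,\tau)$, with parity $0$. The first half of a level $n$ block is divided into $M$ blocks of level $n+1$, its \emph{children}, with alternating parities. This is consistent because $M\tau_{n+1}=\tau_n/2$. On the second half of the block, set
\[
b(t,x)=(-1)^\epsilon\frac{2Br_n}{\tau_n}\sin(\pi x/r_n).
\]
At all remaining times put $b=0$. Since $r_n/\tau_n=r_n^{1-\alpha}/\tau$, we have $\|b(t)\|_{1-\alpha}\le CB/\tau$ for all $t$.

Let $b^{N,\pm}$ be obtained from $b$ by using the constant $\pm2Br_N/\tau_N$ on the first half of each level $N$ block. These drifts are Lipschitz in $x$ and bounded uniformly in $N$. They differ from $b$ on a set of times of measure at most $2^{-N}\tau$. Since $M/\Lambda\le1/2$, downward induction on $n$ gives
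\begin{equation}\label{mass}
\int_Q\|b^{N,\pm}(t)\|_0\,dt\le2Br_n\qquad\text{for each block $Q$ of level }n\le N.
\end{equation}

\textbf{Step 2: good blocks.} Fix $N$. Call a block of level $n$ \emph{quiet} if the oscillation of $L$ on its closure is at most $\varsigma r_n$. By scaling, this has probability $1-\pi_0$. A level $N$ block is \emph{good} if it is quiet. A block of level $n<N$ is \emph{good} if it is quiet and all but at most one of its children are good.

Let $e_n$ be the probability that a level $n$ block is not good. Different children depend on independent increments of $L$, so $e_N=\pi_0$ and $e_n\le\pi_0+\binom M2e_{n+1}^2$. By induction, $e_n\le2\pi_0$ for all $n\le N$.

Let $X^N$ be the solution from $0$ with drift $b^{N,+}$. We claim that on a good block $[s,s')$ of level $n$ and parity $\epsilon$, for every integer $i\equiv\epsilon\pmod2$,
\begin{equation}\label{step}
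X^N_s\ge(i-\eta)r_n\quad\Longrightarrow\quad X^N_{s'}\ge(i+1-\eta)r_n.
\end{equation}
We argue by downward induction on $n$. First we show that $X^N$ gains at least $2\eta r_n=2r_{n+1}$ during the first half of the block. For $n=N$ the gain is at least $(B-\varsigma)r_N\ge2\eta r_N$.

For $n<N$, consider a run of $a$ consecutive good children. Start from the largest integer $i'$ of the appropriate parity for which $X^N\ge(i'-\eta)r_{n+1}$ at the beginning of the run. Applying \eqref{step} $a$ times shows that the run gains at least $(a-2)r_{n+1}$. Any child loses at most $2Br_{n+1}+\varsigma r_n\le(2B+1)r_{n+1}$, by \eqref{mass} and the quietness of its parent. Removing one child leaves at most two runs of good children, of total length $M-1$. The total gain is thus at least $(M-2B-6)r_{n+1}\ge2r_{n+1}$.

On the second half, rescale time to $[0,1]$ and put $y=X^N/r_n-i$. Then
\[
y_t=y_0+B\int_0^t\sin(\pi y_u)\,du+w_t,\qquad y_0\ge\eta,\quad\sup|w|\le\varsigma.
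\]
Let $\bar y$ solve this equation with $w=0$ and the same initial value. By Gr\"onwall's inequality, $|y_1-\bar y_1|\le\varsigma e^{\pi B}\le\eta/2$. On $(0,1)$, the unperturbed flow multiplies $\tan(\pi y/2)$ by $e^{\pi B}=\Lambda^\pi$ in unit time, and $\Lambda^\pi\tan(\pi\eta/2)\ge\cot(\pi\eta/4)$. This flow preserves order, so $\bar y_1\ge1-\eta/2$. Hence $y_1\ge1-\eta$, which proves \eqref{step}.

\medskip
\textbf{Step 3: conclusion.} Applying \eqref{step} to the level $0$ block with $i=0$ gives
\[
\PP(X_\tau^N\ge1-\eta)\ge1-2\pi_0>1/2.
\]
Let $\tilde X^N$ be the solution from $0$ with drift $b^{N,-}$. Since $b^{N,-}(t,x)=-b^{N,+}(t,-x)$ and $L$ is symmetric, $\PP(\tilde X_\tau^N\le-1+\eta)\ge1-2\pi_0$. By Lemma \ref{lem:compact}, both bounds pass to two solutions of \eqref{sde} from $0$ with the same noise. Their laws are different. \qed

\begin{remark}\rm
The proof also works for $\alpha=1$. It gives a bounded drift, smooth in $x$ at each time, for which the SDE driven by the Cauchy process is not unique in law.
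\end{remark}

\subsection{Proof of Theorem \ref{th2} (iv)}
Again we may take $d=1$. Choose $\hat p\in(p,p_*)$, and let
\[
b(t,x)=t^{-1/\hat p}h(x),\qquad h(x)=\operatorname{sign}(x)(|x|\wedge1)^\beta,\qquad H=\frac{1-1/\hat p}{1-\beta}<\frac1\alpha.
\]
Then $b\in L^p\cC^\beta$. Fix $c\in(0,1)$ with $c^\beta\ge2cH$. By \eqref{tail} and the Borel--Cantelli lemma, $t^{-H}L_t\to0$ a.s.\ as $t\downarrow0$. So for some $t_0\le1\wedge T$, the event $E=\{|L_t|\le ct^H\text{ for all }t\le t_0\}$ has probability greater than $1/2$.

Replace $h$ by its linear interpolation on $[-1/(2N),1/(2N)]$, and let $X^N,\tilde X^N$ be the corresponding solutions from $1/N$ and $-1/N$. On $E$, we claim that $X_t^N-L_t>1/(2N)+2ct^H$ for all $t\le t_0$. At a first time $t$ of failure, we would have $X_s^N\ge1/(2N)+cs^H$ for $s\le t$, and therefore
\[
X_t^N-L_t\ge\frac1N+c^\beta\int_0^ts^{\beta H-1/\hat p}ds=\frac1N+\frac{c^\beta}Ht^H\ge\frac1N+2ct^H,
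\]
a contradiction. Thus $X_{t_0}^N\ge ct_0^H$ on $E$, and symmetrically $\tilde X_{t_0}^N\le-ct_0^H$. Lemma \ref{lem:compact} gives two solutions from $0$ with the same noise and different laws. \qed

\section{Conclusions}
Corollary \ref{cor} decides uniqueness in law, pathwise uniqueness and Davie's type uniqueness on the whole scale $L^p([0,T];\cC_b^\beta)$ with $\beta\in(0,1)$. The endpoints $p=p_*$ and $\beta=1-\alpha/2$ belong to the ranges of uniqueness, and the endpoint $\beta=1-\alpha$ does not. For $d\ge2$, the threshold $1-\alpha/2$ for pathwise uniqueness is unchanged if one considers only time-independent, divergence-free drifts.

The drifts in Theorem \ref{th2} (ii) and (iii) depend on time. We have not determined whether these two failures also occur for time-independent drifts.

\end{document}
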